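# Polylogarithmically many Kalman filters suffice for hidden-mode estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal filter for a switched linear Gaussian system with $M$ hidden modes is a bank of $M^t$ Kalman filters. Suppose that the state has dimension $n$ and that the system is uniformly observable and controllable along mode paths. We give a recursive filter that keeps $O(\log^n(t/\varepsilon))$ of these Kalman filters. With probability $1-\varepsilon$, it stays within $\varepsilon$ of the optimal filter in total variation at all times. No stability, mixing or mode distinguishability is needed. The same algorithm can also be run with size polynomial in $n$ and subpolynomial in $t/\varepsilon$. Under a mixing and a boundedness condition, a bank of fixed size $N$ has error $\exp(-cN^{1/n})$ forever. We prove that this rate is optimal among banks of Kalman filters, and that replacing observability by detectability can force exponentially many components.

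## 1. Introduction

The exponential growth of mode hypotheses has been the central obstacle in multiple-model estimation since Ackerson and Fu [2]. Yong, Zhu and Frazzoli [1] meet it in simultaneous mode, input and state estimation. They describe the optimal filter as computationally intractable, replace it by a merging heuristic, and leave the resulting loss unquantified. This paper determines how many hypotheses are actually needed.

### Previous results

- **Merging.** The generalized pseudo-Bayesian, IMM and Kim filters [2–4] merge hypotheses that share their last $k$ modes, preserving two moments. There are covariance stability results [5] and simulation studies [6]. Even an error that is geometric in $k$ is only polynomially small in the bank size $M^k$.
- **Sampling.** Mixture Kalman filters and their refinements [7, 8] have guarantees at the Monte Carlo rate. The strongest long-horizon result I know is that of Del Moral and Gerber [9]. For a broad class of models whose observations confine the state, about $\varepsilon^{-2}\log^2(1/\varepsilon)\log(T/\varepsilon)$ particles give Kolmogorov error $\varepsilon$ up to time $T$, with probability $1-\varepsilon$.
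- **Quadrature.** Grid filters [10] and recombination filters [11, 12] exploit smoothness using spatial grids or patches, whose number generally grows exponentially with $n$. For a single one-dimensional Gaussian location mixture, Ma, Wu and Yang [13] determine the optimal number of components. That problem has no recursion or accumulation of error.
- **Hardness.** Without structural assumptions, approximate inference in conditionally Gaussian networks is NP-hard [14].

I know of no earlier long-horizon guarantee for a multiple-model filter, over a comparable class of systems, that is better than polynomial in the bank size.

### New results

Call a finite sequence of consecutive modes a *word*. The table gives the expected total variation error at time $t$ with $N$ Kalman filters. Each lower bound holds for one fixed system in the class and for all $t\ge C\log 2N$.

| Assumption | Upper bound | Lower bound |
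|---|---|---|
| All words of some length are uniformly observable and controllable | $Ct\,e^{-cN^{1/n}}$ | $e^{-CN^{1/n}}$ |
| The same, with the hypotheses of Theorem 4 | $Ce^{-cN^{1/n}}$ | $e^{-CN^{1/n}}$ |
| One recurrent word is observable and controllable | $Ct\,N^{-c}$ | $cN^{-5}$ |
| Uniform detectability and controllability only | trivial | $c$ |

We also prove a bound that is polynomial in the dimension, and a guarantee for arbitrary data that need not come from the model. Section 8 treats the unknown inputs of [1].

The main idea is as follows. All hypotheses with the same recent modes can be expanded in Hermite polynomials around one Gaussian, namely the posterior obtained from the recent data with a flat prior. The mean-square coefficients of this expansion can be computed exactly. They do not depend on the size of the state.

## 2. The algorithm and the theorems

### Model

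Let $(q_t)_{t\ge1}$ be a Markov chain on $\{1,\dots,M\}$, possibly inhomogeneous. Let $x_0\in\mathbb R^n$ be Gaussian and independent of the chain, and let

$$x_t=Ax_{t-1}+b+w_t,\qquad y_t=Hx_t+e+v_t .$$

Given the modes, $x_0$ and the noises $w_t\sim N(0,Q)$, $v_t\sim N(0,R)$ are all independent. The coefficients $A,b,H,e,Q,R$ are known functions of $(t,q_t)$, with $Q\succeq0$ and $R\succ0$. Mode sequences of probability zero are ignored throughout.

For a history $h=(q_1,\dots,q_t)$, the Kalman filter gives the conditional law $g_h=N(m_h,P_h)$ of $x_t$. Put $a_h=\Pr(h)\,p(y_{1:t}\mid h)$ and

$$\mu_t=\sum_h a_h\,\delta_{q_t(h)}\otimes g_h,\qquad Z_t=\sum_h a_h,\qquad \pi_t=\mu_t/Z_t .$$

Thus $Z_t$ is the likelihood and $\pi_t$ is the posterior of $(q_t,x_t)$.

### Algorithm

The parameters are a depth $k=k_t\ge1$ and a degree $D=D_t\ge0$. The algorithm maintains weights $\hat a_h\ge0$ and stores only the histories of positive weight. At time $t$ it performs three steps.

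1. **Branch.** Extend each stored history by each mode. Apply the Kalman update, and multiply the weight by the transition probability and the predictive density of $y_t$. Call these weights $\tilde a_h$.
2. **Group.** If $t\le k$, keep everything. Otherwise group the histories by their last $k$ modes. Attach to each history its moment vector $\mathbf v_h=(\int x^\alpha\,dg_h)_{|\alpha|\le D}$.
3. **Prune.** Start from $\hat a=\tilde a$. While the stored vectors in some group satisfy a nontrivial relation $\sum c_h\mathbf v_h=0$, let $[-u_-,u_+]=\{u:\hat a+uc\ge0\}$. Replace $\hat a$ by $\hat a+u_+c$ with probability $u_-/(u_++u_-)$, and by $\hat a-u_-c$ otherwise.

The zeroth moment gives $\sum c_h=0$, so $0<u_\pm<\infty$. Each move has mean zero and deletes at least one history. Consequently:

- **(P1)** At most $N_t=M^k\binom{n+D}{n}$ histories survive.
- **(P2)** Pruning preserves the moments of degree at most $D$ in each group.
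- **(P3)** For fixed data, $\mathbb E\tilde a_h=\mathbb E\hat a_h=a_h$, by induction on $t$.

The number of arithmetic operations per step is polynomial in $N_{t-1}$, $N_t$ and the dimensions. Step 3 is Carathéodory recombination [11], randomized as in the cube method of survey sampling [15].

Define $\hat\mu_t,\hat Z_t,\hat\pi_t$ from the weights $\hat a_h$. Write $\|\cdot\|$ for the total mass of the absolute value of a signed measure, so that $\mathrm{TV}(\pi,\pi')=\frac12\|\pi-\pi'\|$. We measure the error by

$$\mathcal E_t=\|\hat\mu_t-\mu_t\|/Z_t .$$

The triangle inequality gives

$$|\hat Z_t/Z_t-1|\le\mathcal E_t,\qquad \mathrm{TV}(\hat\pi_t,\pi_t)\le\mathcal E_t. \tag{1}$$

So $\mathcal E_t$ controls the likelihood, the mode probabilities, and the excess Bayes risk for every bounded loss.

### The coefficient of a word

Let $\sigma$ be a word on the time window $(s,t]$. Let $\Phi_\sigma(P)$ be the Kalman covariance at time $t$ along $\sigma$, starting from covariance $P$ at time $s$. Define

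$$\gamma(\sigma)=\min\{\gamma\in[0,1]:\ \Phi_\sigma(0)\succeq(1-\gamma)\Phi_\sigma(P)\text{ for all }P\succeq0\}.$$

Call $\sigma$ *observable* if $\Phi_\sigma$ is bounded. This holds when the observability matrix along $\sigma$ has full column rank. Call $\sigma$ *controllable* if $\Phi_\sigma(0)\succ0$. This holds exactly when the controllability Gramian of the process noise along $\sigma$ is nonsingular. A word with both properties has $\gamma(\sigma)<1$.

Our main hypothesis is:

> **(K)** There are $\ell\ge1$ and $\gamma_0\in(0,1)$ such that $\gamma(\sigma)\le\gamma_0$ for every word of length $\ell$.

It follows from the classical uniform bounds $\alpha I\preceq\Phi_\sigma(P)\preceq\beta I$. If the coefficients depend only on the mode, it holds as soon as all words of length $\ell$ are observable and controllable.

Finally, set $\tau(1,D)=\infty$ and, for $\gamma<1$,

$$\tau(\gamma,D)^2=\sum_{d>D}\binom{n+d-1}{d}\gamma^d .$$

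### Results

**Theorem 1 (all systems).** Let $\sigma_t=(q_{t-k_t+1},\dots,q_t)$ and $\delta_t=2\,\mathbb E\min\{1,\tau(\gamma(\sigma_t),D_t)\}$, with $\delta_t=0$ if $t\le k_t$. For data generated by the model,

$$\mathbb E\,\mathcal E_T\le\sum_{t\le T}\delta_t,\qquad \Pr\Big(\sup_{T\ge1}\mathcal E_T>\varepsilon\Big)\le\frac1\varepsilon\sum_{t\ge1}\delta_t .$$

**Theorem 2 (size of the bank).** Let $0<\varepsilon<1$ and $L_t=\log(2t/\varepsilon)$. In each case below, the parameters can be chosen so that $\Pr(\sup_t\mathcal E_t>\varepsilon)\le\varepsilon$ and the stated bound holds.

(a) Under (K), with $C=C(\gamma_0)$,
$$N_t\le M^\ell\,\big(C(1+L_t/n)\big)^n .$$

(b) Under (K), with $C=C(M,\ell,\gamma_0)$,
$$N_t\le(n+1)^C\exp\Big(C\sqrt{L_t\log(n+1)}\Big).$$

(c) Suppose that the model is time-invariant, the chain is irreducible, and some word has $\gamma(\sigma)<1$. Then $N_t\le(2t/\varepsilon)^C$, with $C$ depending on the model.

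For the next result, let $\nu_h$ be the last innovation of the Kalman filter along $h$, multiplied by the inverse square root of its nominal covariance.

**Theorem 3 (arbitrary data).** Assume (K). Fix any data $y_{1:T}$, and let $B\ge1$ bound $|\nu_h|$ over all histories of length at most $T$. There are $c,C,k_0>0$, depending only on $\ell$ and $\gamma_0$, such that for constant $k$ and $D$,

$$\mathbb E\,\mathcal E_T\le 2T\,2^{-D}e^{C(n+kB^2)}\qquad\text{if }k\ge k_0,$$

$$\mathbb E\,\mathcal E_T\le CT\,e^{-ck(D+1)}\qquad\text{if }k\ge C\log(2nB).$$

Here the expectation is only over the random choices of the algorithm.

**Theorem 4 (a fixed bank, forever).** Suppose that the model is time-invariant, all transition probabilities are positive, and all words of length $\ell$ are observable and controllable. Write $A^i,H^i$ for the matrices of mode $i$, and suppose that

$$\sup_{t,h,i,j}\ \mathbb E\big[\,|(A^i-A^j)x_t|^2+|(H^i-H^j)x_t|^2\ \big|\ q_{1:t}=h\big]<\infty. \tag{B}$$

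Fix $k\ge k_0$. There are $c,C>0$ such that, for every constant degree $D$,

$$\sup_t\ \mathbb E\,\mathrm{TV}(\hat\pi_t,\pi_t)\le Ce^{-cD}.$$

Thus a bank of size $N$ has error at most $C\exp(-cN^{1/n})$, uniformly in time.

Condition (B) holds if products of the $A^i$ decay uniformly exponentially. It also holds, with no stability assumption, if the modes affect only the inputs, biases and noise covariances.

The lower bounds concern the representation of the posterior, so they apply regardless of computing power. Let $\mathsf e_t(N)$ be the expected TV distance from the posterior of $x_t$ to the set of all mixtures of $N$ Gaussians. Define $\mathsf e_t^{\rm Kal}(N)$ in the same way, allowing arbitrary weights and means but only the Kalman covariances $P_h$. The latter is a lower bound for every pruning or resampling scheme. The former also covers merging.

**Theorem 5 (lower bounds).** In each case below, there is a time-invariant system with i.i.d. modes, and there are constants $c,C>0$, such that the bound holds for all $N\ge1$ and $t\ge C\log 2N$.

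(a) For every $n$, a system satisfying the hypotheses of Theorem 4 has $\mathsf e_t^{\rm Kal}(N)\ge\exp(-CN^{1/n})$.

(b) For every $n$ divisible by 4, a system satisfying the hypotheses of Theorem 4 has $\mathsf e_t(N)\ge\exp(-CN^{16/n})$.

(c) A two-dimensional system satisfying the hypotheses of Theorem 2(c) has $\mathsf e_t(N)\ge cN^{-5}$.

(d) A two-dimensional system that is uniformly detectable and controllable along all mode paths has $\mathsf e_t(N)\ge c$.

In the proofs, $c$ and $C$ may change from line to line.

## 3. Three ingredients

### 3.1 Contraction

Contraction of Riccati maps is classical; see [16]. We need the following dimension-free form. Write $\tilde x_t$ for the error of the Kalman filter along the true history. Then $\tilde x_t=\Psi\tilde x_s+\tilde x'$, where $\Psi$ is the product of the closed-loop matrices over $(s,t]$ and $\tilde x'$ depends only on the noises in that window.

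**Lemma 1.** For consecutive words, $\gamma(\sigma\sigma')\le\gamma(\sigma)\gamma(\sigma')$. If a history has word $\sigma$ on $(s,t]$ and Kalman covariances $P_s,P_t$, then

$$\Psi P_s\Psi^\top\preceq\gamma(\sigma)P_t. \tag{2}$$

*Proof.* The matrix $\Phi_\sigma(P)$ is the least error covariance of a linear estimator. For each fixed estimator, that covariance is affine and increasing in $P$. Hence $\Phi_\sigma$ is concave and increasing.

Let $\gamma=\gamma(\sigma)$, $\gamma'=\gamma(\sigma')$ and $P'=\Phi_\sigma(P)$. Then

$$\Phi_{\sigma'}(\Phi_\sigma(0))\succeq\Phi_{\sigma'}((1-\gamma)P')\succeq(1-\gamma)\Phi_{\sigma'}(P')+\gamma\Phi_{\sigma'}(0)\succeq(1-\gamma\gamma')\Phi_{\sigma'}(P').$$

For (2), note that $\tilde x'$ is the error of the filter that uses the same gains but starts at the true $x_s$. Therefore

$$P_t-\Psi P_s\Psi^\top=\operatorname{Cov}\tilde x'\succeq\Phi_\sigma(0)\succeq(1-\gamma)P_t. \qquad∎$$

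### 3.2 A common reference Gaussian

**Lemma 2.** Let $\sigma$ be a word on $(s,t]$ with $\gamma=\gamma(\sigma)<1$. There are an affine function $\xi$ of $y_{s+1:t}$ and a matrix $\Pi$, both determined by $\sigma$, with the following properties. For every history $h$ ending in $\sigma$,

$$(1-\gamma)\Pi\preceq P_h\preceq\Pi .$$

Given $q_{1:t}=h$, the vector $x_t-\xi$ has law $N(0,\Pi)$ and is independent of $y_{1:s}$.

*Proof.* After an invertible affine change, the outputs in the window have the form $Y=Ox_s+\eta$, where $\eta\sim N(0,I)$ depends only on the noises in the window. Regress the noise part of $x_t$ on $\eta$ and substitute $\eta=Y-Ox_s$. This gives

$$x_t=Fx_s+GY+f+\zeta,$$

where $\zeta\sim N(0,\Sigma)$ is independent of $\eta$, and $(\eta,\zeta)$ is independent of the past. Hence

$$\Phi_\sigma(0)=\Sigma,\qquad \Phi_\sigma(uI)=\Sigma+F(u^{-1}I+O^\top O)^{-1}F^\top .$$

Since $\gamma<1$, the last expression stays bounded as $u\to\infty$. So $F$ vanishes on $\ker O$, and $F=FO^+O$, where $O^+$ is the pseudoinverse.

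Put $\xi=(FO^++G)Y+f$. Then $x_t-\xi=\zeta-FO^+\eta$, which has covariance $\Pi=\lim_{u\to\infty}\Phi_\sigma(uI)$. Monotonicity and the definition of $\gamma$ give $(1-\gamma)\Pi\preceq\Sigma\preceq P_h\preceq\Pi$. ∎

Let $g_\sigma=N(\xi,\Pi)$ and fix $h$ ending in $\sigma$. Choose coordinates $X=J(x-\xi)$ on the support of $g_\sigma$ such that

$$J\Pi J^\top=I,\qquad JP_hJ^\top=I-\operatorname{diag}(\lambda_i),\qquad 0\le\lambda_i\le\gamma .$$

There are $\operatorname{rank}\Pi\le n$ coordinates.

Given $q_{1:t}=h$, the vector $m_h-\xi$ is the conditional mean of $x_t-\xi$. It is therefore centered Gaussian with covariance $\Pi-P_h$. So it lies in the range of $\Pi$, and

$$J(m_h-\xi)=(\sqrt{\lambda_i}\,U_i)_i .$$

The $U_i$ with $\lambda_i>0$ are independent standard normal variables, and we set the others to zero. These linear relations involve affine functions of the data, whose law has full support. They therefore hold for every data sequence.

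Under $g_h$, the $X_i$ are independent with laws $N(\sqrt{\lambda_i}U_i,1-\lambda_i)$. Let $\mathrm{He}_\alpha$ be the orthonormal Hermite polynomials. By Mehler's formula, $f_h:=dg_h/dg_\sigma$ equals $\mathcal M(1)$, where

$$\begin{aligned}\mathcal M(z)&=\sum_\alpha z^{|\alpha|}\lambda^{\alpha/2}\,\mathrm{He}_\alpha(U)\,\mathrm{He}_\alpha(X)\\&=\prod_i(1-z^2\lambda_i)^{-1/2}\exp\frac{2z\sqrt{\lambda_i}\,U_iX_i-z^2\lambda_i(U_i^2+X_i^2)}{2(1-z^2\lambda_i)}\end{aligned} \tag{3}$$

for complex $z$ with $|z|^2\gamma<1$.

Let $f_h^{>D}$ be the component of $f_h$ orthogonal, in $L^2(g_\sigma)$, to the polynomials of degree at most $D$. Orthonormality in $X$, followed by averaging over $U$, gives the key identity

$$\mathbb E\Big[\|f_h^{>D}\|_{L^2(g_\sigma)}^2\ \Big|\ q_{1:t}=h\Big]=\sum_{|\alpha|>D}\lambda^\alpha\le\tau(\gamma,D)^2. \tag{4}$$

The reference $g_\sigma$ is the same for all histories in a group. By (P2), the function $\sum_h(\hat a_h-\tilde a_h)f_h$, summed over that group, is orthogonal to the polynomials of degree at most $D$. Hence, as measures,

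$$\Big|\sum_h(\hat a_h-\tilde a_h)g_h\Big|\le\sum_h(\hat a_h+\tilde a_h)\,|f_h^{>D}|\,g_\sigma. \tag{5}$$

### 3.3 Propagation of errors

Let $\mathcal L_{t,T}$ be the unnormalized Bayes operator from time $t$ to time $T$. It is linear and positive, and $\mathcal L_{t,T}\mu_t=\mu_T$. Let

$$\Delta_t=\sum_h(\hat a_h-\tilde a_h)\,\delta_{q_t(h)}\otimes g_h$$

be the change made by pruning at time $t$. The usual telescoping sum [17] gives $\hat\mu_T-\mu_T=\sum_{t\le T}\mathcal L_{t,T}\Delta_t$. Therefore

$$\mathcal E_T\le V_T:=\sum_{t\le T}\frac{\|\mathcal L_{t,T}|\Delta_t|\,\|}{Z_T}. \tag{6}$$

Let $\mathcal F_t$ be generated by the data and the algorithm's random choices up to time $t$.

**Lemma 3.** Suppose the data follow the model. If $\chi$ is an $\mathcal F_t$-measurable positive measure with $\mathbb E[\|\chi\|/Z_t]<\infty$, then $(\|\mathcal L_{t,T}\chi\|/Z_T)_{T\ge t}$ is a martingale.

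*Proof.* Given $\mathcal F_{T-1}$, the observation $y_T$ has the positive density $Z_T/Z_{T-1}$. Moreover $\int\|\mathcal L_{t,T}\chi\|\,dy_T=\|\mathcal L_{t,T-1}\chi\|$. ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** For groups with $\tau(\gamma(\sigma),D_t)\le1$, use (5) and put $\epsilon_h=\|f_h^{>D_t}\|_{L^1(g_\sigma)}$. For the other groups, use the triangle inequality and put $\epsilon_h=1$. In both cases $\epsilon_h$ depends only on $h$ and the data. By (P3),

$$\mathbb E\big[\|\Delta_t\|/Z_t\ \big|\ y_{1:t}\big]\le2\sum_h\frac{a_h}{Z_t}\epsilon_h=2\,\mathbb E[\epsilon_{q_{1:t}}\mid y_{1:t}].$$

Take expectations, condition on $q_{1:t}$, and apply Cauchy–Schwarz and (4). This gives $\mathbb E[\|\Delta_t\|/Z_t]\le\delta_t$.

By Lemma 3, $V_T$ is a nonnegative submartingale with $\mathbb EV_T\le\sum_{t\le T}\delta_t$. Both claims follow from (6) and Doob's maximal inequality. ∎

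**Proof of Theorem 2.** It suffices to arrange $\delta_t\le2e^{-2L_t}=\varepsilon^2/(2t^2)$, since these numbers sum to less than $\varepsilon^2$. For $\gamma\le z<1$ with $z>0$, the negative binomial series gives

$$\tau(\gamma,D)^2\le(\gamma/z)^{D+1}(1-z)^{-n}. \tag{7}$$

In particular, taking $z=1/(n+1)$,

$$\min\{1,\tau(\gamma,D)^2\}\le e\,\big((n+1)\gamma\big)^{D+1}. \tag{8}$$

(a) Take $k=\ell$, and use (7) with $\gamma=\gamma_0$ and $z=\sqrt{\gamma_0}$. Then $D=\lceil C(n+L_t)\rceil$ suffices. Finally, $\binom{n+D}{n}\le(e(1+D/n))^n$.

(b) Put $u=\sqrt{L_t\log(n+1)}$ and take

$$k=\ell\Big\lceil\frac{u+\log(n+1)}{\log(1/\gamma_0)}\Big\rceil,\qquad D=\Big\lfloor\frac{4L_t+1}{u}\Big\rfloor .$$

Lemma 1 gives $(n+1)\gamma(\sigma_t)\le e^{-u}$, so the right side of (8) is at most $e^{-4L_t}$. Also,

$$\log N_t\le k\log M+D\log(n+1)\le C(\log(n+1)+u).$$

(c) Let the given word have coefficient $\gamma_*<1$. By irreducibility, there are $\ell'$ and $p>0$ such that, from any mode, the next $\ell'$ modes contain this word with probability at least $p$. Lemma 1 and the Markov property give

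$$\mathbb E\,\gamma(\sigma_t)\le\big(1-p(1-\gamma_*)\big)^{\lfloor k/\ell'\rfloor}.$$

Take $D=0$. By (8) and Jensen's inequality, $\delta_t\le Ce^{-ck}$. So $k=\lceil CL_t\rceil$ suffices. ∎

## 5. Arbitrary data: proof of Theorem 3

Write $|f_h^{>D}|g_\sigma=(|f_h^{>D}|/f_h)\,g_h$ in (5). Then (6) and (P3) give, for fixed data,

$$\mathbb E\,\mathcal E_T\le2\sum_{k<t\le T}\mathbb E\bigg[\frac{|f^{>D}_{q_{1:t}}(x_t)|}{f_{q_{1:t}}(x_t)}\ \bigg|\ y_{1:T}\bigg]. \tag{9}$$

The expectation on the right is under the model's smoothing distribution, which is defined for all data. We bound each term conditionally on the whole path $q_{1:T}$. Take $k\ge\ell$, let $\gamma=\gamma_0^{\lfloor k/\ell\rfloor}$, and use the coordinates $X,U$ of Section 3.2 at time $t$.

**A pointwise bound.** Suppose $2\sqrt\gamma\le r\le1/16$. For $|z|\le r/\sqrt\gamma$, formula (3) gives

$$|\log\mathcal M(z)|\le r\Xi,\qquad \Xi:=n+|U|^2+|X|^2 .$$

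In particular $f_h\ge e^{-r\Xi}$. Cauchy's estimate bounds the coefficient of $z^d$ in $\mathcal M$ by $(\sqrt\gamma/r)^de^{r\Xi}$. Summing over $d>D$,

$$|f_h^{>D}|/f_h\le2(\sqrt\gamma/r)^{D+1}e^{2r\Xi}. \tag{10}$$

**The size of $U$.** Under the model conditioned on the path, the normalized innovations are independent standard normal vectors. By Lemma 2, $X$ is independent of the innovations up to time $t-k$. The nonzero $U_i$ are therefore orthonormal linear combinations of the innovations in $(t-k,t]$. For our fixed data, this gives $|U|^2\le kB^2$.

**The smoothing law of $X$.** This law is Gaussian with covariance at most $I$. To bound its mean $\bar X$, split the innovations after time $t$ into consecutive blocks $\nu^{(0)},\nu^{(1)},\dots$ of length $\ell$, the last possibly shorter. Then

$$\bar X=(\sqrt{\lambda_i}U_i)_i+\sum_{j\ge0}\operatorname{Cov}(X,\nu^{(j)})\,\nu^{(j)}.$$

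We can write $\nu^{(j)}=\Theta\tilde x_{t+j\ell}+(\text{later noise})$. Since $\nu^{(j)}$ has identity covariance, $\Theta P_{t+j\ell}\Theta^\top\preceq I$.

The block $\nu^{(j)}$ is independent of $y_{1:t}$. Hence $\operatorname{Cov}(\nu^{(j)},X)=\Theta\Psi P_tJ^\top$, where $\Psi$ is the closed-loop product over $(t,t+j\ell]$. By Lemma 1 and $JP_tJ^\top\preceq I$, this matrix has operator norm at most $\gamma_0^{j/2}$. Thus

$$|\bar X|\le\sqrt k\,B+\frac{\sqrt\ell\,B}{1-\sqrt{\gamma_0}}\le C\sqrt k\,B .$$

For $r\le1/16$, the inequality $|X|^2\le2|\bar X|^2+2|X-\bar X|^2$ shows that the smoothing expectation of $e^{2r|X|^2}$ is at most $e^{4r|\bar X|^2}(1-8r)^{-n/2}$.

Combining these bounds with (9) and (10),

$$\mathbb E\,\mathcal E_T\le4T\,(\sqrt\gamma/r)^{D+1}e^{Cr(n+kB^2)}. \tag{11}$$

For the first claim, take $r=1/16$ and choose $k_0$ so that $\sqrt\gamma\le1/32$ for $k\ge k_0$. For the second, take $r=1/(16(n+kB^2))$. Then $\sqrt\gamma/r\le\min\{1/2,e^{-ck}\}$ whenever $k\ge C\log(2nB)$. ∎

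**Remark (restarting).** The bound is uniform over paths. It therefore also holds when the algorithm and the exact recursion are both started at time $s$ from the same arbitrary weights on histories of length $s$. In that case $T$ is replaced by $T-s$, and $B$ need only bound the innovations at times in $(s-k,T]$.

## 6. A fixed bank: proof of Theorem 4

Errors accumulate linearly in time and are exponentially small in $D$. A polynomial rate of forgetting will therefore suffice. Constants in this section depend on the model and on $k$.

### Step 1: All Kalman means stay near the true state

Observability bounds all the $P_h$, and hence all the gains. Controllability gives $P_h\succeq cI$ for histories of length at least $\ell$. By Lemma 1, the closed-loop products along every history then decay uniformly exponentially.

Define

$$\eta_t=\max_h|x_t-m_h|,\qquad \zeta_t=\max_i\big(|x_t-A^ix_{t-1}-b^i|+|y_t-H^ix_t-e^i|\big).$$

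By (B), the finitely many residuals in $\zeta_t$ are, given the true modes, Gaussian with uniformly bounded second moments. So $\zeta_t$ is sub-Gaussian, uniformly in $t$.

Let $h$ extend $h^-$ by mode $i$, with Kalman gain $K$. Then

$$x_t-m_h=(I-KH^i)A^i(x_{t-1}-m_{h^-})+O(\zeta_t).$$

Iterating gives

$$\eta_t\le Ce^{-ct}\eta_0+C\sum_{s\le t}e^{-c(t-s)}\zeta_s,\qquad \max_h|\nu_h|\le C(\eta_{t-1}+\zeta_t).$$

The triangle inequality for the sub-Gaussian norm now gives, uniformly in $t$,

$$\Pr\Big(\eta_t+\max_h|\nu_h|>u\Big)\le Ce^{-cu^2}. \tag{12}$$

### Step 2: Recent pruning errors are small

Fix $t$ and an integer $W\ge1$. Put $s=t-W$ if $t>W+\ell$, and $s=0$ otherwise. Let $(\bar\pi_j)_{j\ge s}$ be the exact Bayes recursion started from $\hat\pi_s$.

By (12), all innovations in $(s-k,t]$ have squared norm at most $1+c'D$, outside an event of probability $CWe^{-cc'D}$. Choose $c'$ small, and apply the first bound of Theorem 3 with the restarting remark. We obtain

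$$\mathbb E\,\mathrm{TV}(\hat\pi_t,\bar\pi_t)\le CWe^{-cD}. \tag{13}$$

If $s=0$, then $\bar\pi_t=\pi_t$. So assume from now on that $s>\ell$.

### Step 3: Old errors are forgotten

We use contraction of relative entropy, in the spirit of [18]. Let $\kappa_j=\mathbb E\,\mathrm{KL}(\pi_j\|\bar\pi_j)$.

The measures $\pi_s$ and $\hat\pi_s$ induce two laws for $(q_{s+1},x_s)$. Both are mixtures of the measures $\Pr(q_{s+1}\in\cdot\mid q_s(h))\otimes g_h$. Any two of these components have relative entropy at most $C(1+\eta_s^2)$. Indeed, the transition probabilities are positive, the covariances are bounded above and below, and the means are within $2\eta_s$ of each other. Convexity, data processing and the chain rule give

$$\kappa_{s+1}\le C .$$

Fix $\rho\ge1$ and $j>s$. Let $S$ be the set of pairs $(q,x)$ with $x$ within distance $\rho$ of the mean of $\pi_j$. Both $\pi_j$ and $\bar\pi_j$ are mixtures of the $g_h$, so (12) gives

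$$\mathbb E[\pi_j(S^c)+\bar\pi_j(S^c)]\le Ce^{-c\rho^2}. \tag{14}$$

Consider the kernel from $(q_j,x_j)$ to $(q_{j+\ell},x_{j+\ell},y_{j+1:j+\ell})$. Any fixed word has probability at least $c$. Along it, $(x_{j+\ell},y_{j+1:j+\ell})$ is Gaussian, with a fixed nonsingular covariance and a mean affine in $x_j$. Hence, on $S$, the kernel dominates $\theta=e^{-C\rho^2}$ times a single probability measure.

The kernel therefore factors through the channel that replaces each point of $S$ by one common symbol with probability $\theta$. By the chain rule, this channel lowers the relative entropy by exactly

$$\theta\,\pi_j(S)\,\mathrm{KL}(\pi_j^S\|\bar\pi_j^S),$$

where the superscript denotes conditioning on $S$. Data processing and the chain rule over the new observations give

$$\kappa_j-\kappa_{j+\ell}\ge\theta\,\mathbb E\big[\pi_j(S)\,\mathrm{KL}(\pi_j^S\|\bar\pi_j^S)\big].$$

Sum over $j=s+1,s+1+\ell,\dots$ up to $t$. For one such $j$, the expectation on the right is at most $C/(\theta W)$. We also have

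$$\mathrm{TV}(\pi_j,\bar\pi_j)\le\pi_j(S)\,\mathrm{TV}(\pi_j^S,\bar\pi_j^S)+2\pi_j(S^c)+\bar\pi_j(S^c).$$

For this $j$, Pinsker's inequality, Jensen's inequality and (14) yield

$$\mathbb E\,\mathrm{TV}(\pi_j,\bar\pi_j)\le Ce^{C\rho^2}W^{-1/2}+Ce^{-c\rho^2}.$$

With $\rho^2=1+c''\log W$ and $c''$ small, this is at most $CW^{-c}$.

Finally, apply Lemma 3 to $\chi=Z_j|\pi_j-\bar\pi_j|$, and normalize as in (1). This gives

$$\mathbb E\,\mathrm{TV}(\pi_t,\bar\pi_t)\le2\,\mathbb E\,\mathrm{TV}(\pi_j,\bar\pi_j)\le CW^{-c}.$$

Add (13), and take $W=\lceil e^{cD/2}\rceil$ with the constant $c$ of (13). ∎

## 7. Lower bounds: proof of Theorem 5

In this section $k$ is an integer larger than a suitable constant. Constants may depend on $n$.

**Lemma 4.** Let $z_1,\dots,z_K\in\mathbb R^n$ have mutual distances at least $12n\rho$. For every mixture of $N$ Gaussians, one can delete at most $N$ of the balls $B(z_i,\rho)$ so that the union of the others has mass at most $2/3$.

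*Proof.* The open balls $B_i'=B(z_i,6n\rho)$ are disjoint. Delete index $i$ if $B_i'$ contains the mean of a component.

Take a remaining ball $B_i=B(z_i,\rho)$ and a component $g$ with mean $m$. Apply the homothety about $m$ with ratio $\theta=1-3\rho/|z_i-m|\ge1-1/(2n)$. It maps $B_i$ into $B_i'\setminus B_i$. A Gaussian density, taken on its support, increases toward its mean. Hence

$$g(B_i'\setminus B_i)\ge\theta^ng(B_i)\ge\tfrac12g(B_i).$$

So $g(B_i)\le\frac23g(B_i')$. Sum over the balls and the components. ∎

### The systems for (a) and (b)

Take uniform i.i.d. modes, orthogonal matrices $O_q$, and

$$x_t=\tfrac89O_{q_t}x_{t-1}+w_t,\qquad y_t=x_t+v_t,$$

with $Q=\frac{44}{81}I$, $R=4I$ and $x_0\sim N(0,I)$. The hypotheses of Theorem 4 hold with $\ell=1$. Every history has $P_h=I$, and its mean obeys

$$m_t=\tfrac23O_{q_t}m_{t-1}+\tfrac14y_t. \tag{15}$$

The innovation $y_t-\frac89O_{q_t}m_{t-1}$ has nominal covariance $\frac{16}3I$.

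All means at time $s$ are bounded in norm by $\bar m_s=\frac14\sum_{j\le s}(2/3)^{s-j}|y_j|$. Since $\sup_s\mathbb E\bar m_s<\infty$, there is $C_0$ with $\Pr(\bar m_s\le C_0)\ge1/2$ for all $s$.

Suppose $t-s\le k+1$. Given target observations $y^*_{s+1},\dots,y^*_t$ with energy $E=\sum|y_j^*|^2$, define

$$\Omega=\{\bar m_s\le C_0,\quad |y_j-y_j^*|\le8^{-k}\text{ for }s<j\le t\}.$$

On $\Omega$, Young's convolution inequality gives $\sum_{j=s}^t\bar m_j^2\le C(1+E)$. So, along every history, the squared innovations in $(s,t]$ sum to at most $C(1+E)$. Integrating the resulting lower bound on the density gives

$$\Pr(\Omega)\ge e^{-C(E+k^2)}. \tag{16}$$

For the same reason, on $\Omega$ every word on $(s,t]$ has posterior probability at least $e^{-C(E+k)}$.

### Proof of (a)

Let the $O_q$ be all diagonal sign matrices. Put $s=t-k$ and $\rho=2^{k/2}$. Take the targets

$$y^*_{t-j}=4\rho(3/4)^j(1,\dots,1),\qquad 0\le j<k .$$

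Their energy is at most $C2^k$. On $\Omega$, equation (15) gives

$$m_t=\rho\sum_{j<k}2^{-j}\varsigma_j+O((2/3)^k).$$

Here $\varsigma_0=(1,\dots,1)$, and $\varsigma_1,\dots,\varsigma_{k-1}$ range over all sign vectors as the word varies. The main terms form a cubic grid with spacing $4/\rho$ and $K=2^{k-1}$ points per side.

Thus the posterior of $x_t$ is $\Gamma*N(0,I)$, where $\Gamma$ gives mass at least $a=e^{-C2^k}$ to the $C(2/3)^k$-neighborhood of each grid point. These neighborhoods are disjoint for large $k$.

We now use the trigonometric moment method of [13]. Consider the polynomials

$$p(m)=\sum_\omega c_\omega e^{i\omega\cdot m},\qquad \omega\in\frac\pi\rho\{0,\dots,K-1\}^n,\qquad\sum|c_\omega|^2=1 .$$

The matrix $V_0=(e^{i\omega\cdot z})_{z,\omega}$, with $z$ in the grid, is $K^{n/2}$ times a unitary matrix. Move each $z$ by some $\delta_z$ with $|\delta_z|\le C(2/3)^k$. The new matrix is

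$$V=\sum_\alpha\frac{i^{|\alpha|}}{\alpha!}\operatorname{diag}(\delta_z^\alpha)\,V_0\operatorname{diag}(\omega^\alpha).$$

Each coordinate of $\omega$ is at most $\pi\rho/2$, and $\rho(2/3)^k\to0$. So, for large $k$,

$$\|V-V_0\|_{\rm op}\le K^{n/2}\big(e^{C\rho(2/3)^k}-1\big)\le\tfrac12K^{n/2}.$$

Choose each $\delta_z$ to minimize $|p|$ on the corresponding neighborhood. It follows that $\int|p|^2d\Gamma\ge aK^n/4$.

Now let $\Gamma'$ have $N<K^n$ atoms. We can choose $p$ to vanish at all of them. Since $(\sum|c_\omega|)^2\le K^n$, expanding $|p|^2$ shows that the characteristic functions of $\Gamma$ and $\Gamma'$ differ by at least $a/4$ at some frequency $\omega-\omega'$. This frequency has squared norm at most $C2^k$. Therefore

$$\|\Gamma*N(0,I)-\Gamma'*N(0,I)\|\ge\tfrac a4e^{-|\omega-\omega'|^2/2}\ge e^{-C2^k}.$$

Multiply by (16), and take the least admissible $k$ with $2^{n(k-1)}>N$. Then $2^k\le CN^{1/n}$. ∎

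### Proof of (b)

Write $n=4d$ and identify $\mathbb R^n$ with $d$ copies of the quaternions. In each copy, let $O_q$ be left multiplication by $\alpha/\sqrt5$ or by $\beta/\sqrt5$, where $\alpha=1+2\mathbf i$ and $\beta=1+2\mathbf j$. There are $2^d$ modes.

Distinct words of equal length in $\alpha,\beta$ have distinct products. This is classical [19], and here is a short proof. Otherwise, cancelling common left factors gives $\alpha u=\beta u'$ for words $u,u'$. Then $\bar\alpha\beta u'=5u\equiv0\pmod5$. Modulo 5, the integer quaternions form the ring of $2\times2$ matrices, in which $\alpha,\bar\alpha,\beta$ have rank one. A product of rank-one matrices vanishes only if two adjacent factors have product zero. But $\bar\alpha\beta,\alpha\beta,\beta\alpha,\alpha^2,\beta^2$ have real parts $1,1,1,-3,-3$. This is a contradiction.

Put $s=t-k-1$. Take $y^*_{t-k}=4^{k+1}\mathbf e$, where $\mathbf e$ is the quaternion $1$ in each copy, and take all later targets to be zero. The energy is at most $C16^k$. On $\Omega$,

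$$m_t=(8/3)^k\,O_{q_t}\cdots O_{q_{t-k+1}}\mathbf e+O((2/3)^k).$$

Distinct integer quaternions are at distance at least 1. So the $K=2^{dk}$ main terms have mutual distances at least $(8/(3\sqrt5))^k$, which tends to infinity.

For each fixed history up to time $t-k$, the innovation at time $t-k+j$, for $1\le j\le k$, has norm

$$\tfrac89(2/3)^{j-1}|m_{t-k}|+O(8^{-k}).$$

Since $|m_{t-k}|\le C4^k$, changing the last $k$ modes changes the log-likelihood by only $O(k2^{-k})$. The posterior of these modes is therefore uniform up to a factor $1+o(1)$.

Apply Lemma 4 with $\rho=(8/(3\sqrt5))^k/(12n)$. Each ball has posterior mass at least $(1-o(1))/K$. If $K\ge6N$, then on $\Omega$ every mixture of $N$ Gaussians has TV error at least $\frac56-\frac23-o(1)$.

By (16), $\mathsf e_t(N)\ge e^{-C16^k}$. The least admissible $k$ satisfies $16^k\le CN^{16/n}$. ∎

### Proof of (c) and (d)

Let the mode be $(r_t,s_t)$. Here $s_t$ is a fair sign and, independently, $r_t$ is $0$ with probability $p$ and $1$ otherwise. Call $r_t=0$ a reset. Let

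$$u_t=2r_tu_{t-1}+w_t,\qquad z_t=r_t\big(\tfrac18z_{t-1}+s_tu_{t-1}\big)+w_t',\qquad y_t=u_t+v_t .$$

All noises and initial values are independent standard normal variables.

For (c), take $p=1/2$. A reset has $A=0$, so it is a word with $\gamma=0$.

For (d), take $p=0$. The gain $(2,s_t)^\top$ gives $A-(2,s_t)^\top H=\operatorname{diag}(0,1/8)$ in both modes. So the system is uniformly detectable. It is controllable because $Q=I$.

Let $t\ge5k$ and $G=\{|y_t|\ge32^k\}$. Given the modes, $y_t$ is centered Gaussian. Its standard deviation is at least $32^k$ if there is no reset in the last $5k$ steps. Hence

$$\Pr(G)\ge0.3\,(1-p)^{5k}.$$

Let $F$ be the part of $G$ on which at least one of the following occurs:

- there is a reset in the last $k$ steps;
- a noise variable in the last $k$ steps exceeds $k$ in absolute value;
- $|z_{t-k}|>|u_{t-k}|+k$.

Then $\Pr(F)\le Ce^{-ck^2}$. For the first event, a recent reset makes the variance of $y_t$ at most $4^k$. For the second, use a union bound. For the third, use

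$$(|z_j|-|u_j|)_+\le\tfrac18(|z_{j-1}|-|u_{j-1}|)_++|w_j|+|w_j'|,$$

which makes the left side uniformly sub-Gaussian.

On $G\setminus F$, solving backward gives $u_{t-j}=2^{-j}y_t+O(k)$ for $0\le j\le k$. Therefore

$$\Big|z_t-\frac{y_t}2\sum_{j<k}16^{-j}s_{t-j}\Big|\le16^{-k}|y_t|+Ck<\rho:=\tfrac43\,16^{-k}|y_t| .$$

The $2^k$ possible centers are at least $16^{1-k}|y_t|=12\rho$ apart. The signs are independent of all observations, so the centers are equally likely under the posterior.

Apply Lemma 4 to the $z$-marginal. On $G$, every mixture of $N$ Gaussians has TV error at least

$$\tfrac13-N2^{-k}-\Pr(F\mid y_{1:t}).$$

For the least admissible $k$ with $2^k\ge6N$, this gives

$$\mathsf e_t(N)\ge0.05\,(1-p)^{5k}-Ce^{-ck^2}.$$

The right side is at least $cN^{-5}$ when $p=1/2$, and at least $c$ when $p=0$. ∎

## 8. Unknown inputs

Omitting known inputs, the model of [1] is

$$x_{t+1}=Ax_t+Gd_t+w_t,\qquad y_t=Hx_t+Ed_t+v_t,$$

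where the matrices depend on $q_t$ and the input $d_t$ is unknown. Give the $d_t$ independent Gaussian priors with a common covariance $\Lambda$. Take $(x_t,d_t,d_{t-1})$ as the state and $(q_{t-1},q_t)$ as the mode. This is a model of the form in Section 2, and its posterior estimates mode, input and state simultaneously. The next result shows that a vague prior costs nothing.

**Proposition 6.** Suppose the coefficients depend only on the mode. Suppose also that, along every word of length $\ell$:

1. the controllability Gramian of $w$ is nonsingular;
2. in the absence of noise, the outputs in the window determine the final $x$, whatever the initial state and the inputs.

Then the augmented model satisfies (K) with length $\ell+1$ and with $\gamma_0$ independent of $\Lambda$.

*Proof.* Consider a window of length $\ell+1$ ending at $t$, with initial covariance $P$. Let $S(P)$ be the covariance of $x_{t-1}$ given the outputs in the window.

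By assumption 2, some linear estimator of $x_{t-1}$ has an error depending only on $w$ and $v$. So $S(P)\preceq\beta I$. Conditioning also on the initial state and all inputs, and using assumption 1 and $R\succ0$, gives $S(P)\succeq\alpha I$. There are finitely many words, so $0<\alpha<\beta$ can be chosen independently of the word, $P$ and $\Lambda$.

Given $x_{t-1},y_{t-1},y_t$, the augmented state is independent of the earlier outputs. Its conditional law does not depend on $P$. Hence $\Phi_\sigma(P)=JS(P)J^\top+\Sigma$ for matrices $J$ and $\Sigma\succeq0$ that do not depend on $P$. It follows that $\Phi_\sigma(0)\succeq(\alpha/\beta)\Phi_\sigma(P)$. ∎

The bounds in Theorem 2(a) and (b), with $n$ the augmented dimension, are therefore uniform over arbitrarily diffuse Gaussian input priors. If the actual inputs or switches are deterministic or adversarial, Theorem 3 still bounds the distance to the full hypothesis tree.

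## 9. Scope

The exponent $n$ is optimal for banks of Kalman filters. For mixtures with freely chosen covariances, Theorems 4 and 5(b) place the optimal exponent between $n/16$ and $n$ when $4\mid n$; its exact value remains open. Condition (K) concerns mode paths, and does not follow from observability of each mode separately. Operation counts assume exact real arithmetic.
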